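\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\bf Higher Correlations of Levels and Actions in Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sums of products of periodic orbit contributions are evaluated rigorously for
two-dimensional integrable systems with a convex energy curve, at every
resolution from the mean level spacing to the saturation scale. Averaged over
Bloch phases, the product of $k$ retarded sums and one advanced sum consists of
two terms. One is the Poisson value, produced by Bogomolny's hidden saddle
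points. The other is due to repetitions of a single orbit. Near the $E$-th
level it dominates when the window contains more than about $E^{1/(k+1)}$
levels. For the two- and three-point functions the average over Bloch phases is
then removed, for every curve and almost every magnetic flux. In particular,
the triple correlation of these individual spectra is Poissonian. The same
results are obtained for periodic orbit actions.
\end{abstract}

\section{Introduction}

A trace formula turns a correlation function of energy levels into a multiple
sum over periodic orbits. For integrable systems the diagonal terms of this sum
give the two-point function \cite{Berry}, in agreement with the Poisson
statistics conjectured by Berry and Tabor \cite{BT}. Higher correlations require
non-diagonal terms.

Bogomolny \cite{Bog} proposed that the relevant terms are the tuples of orbits
whose integer vectors are almost parallel. By integrating over these hidden
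saddle points he recovered the Poisson mean values of products of Green
functions. He also found that the two-point form factor of the classical
actions is the quantum density of states, which sharpens the duality of
\cite{Arg}. The derivation is heuristic: all other tuples are dropped, and
lattice sums are replaced by integrals. Correlations of more than two actions
were left open.

Rigorous results are concentrated at the two ends of the range of scales. At
the saturation scale the counting function is almost periodic \cite{HB,Bleher},
and its moments come from repetitions of primitive orbits \cite{Tsang,LM}. For
slowly shrinking windows on flat tori the fluctuations are Gaussian
\cite{HR}. At the scale of the mean spacing, Poisson pair correlation is known
for various quadratic spectra \cite{Sarnak,EMM,Marklof,KMW}. Higher correlations
are known for almost all flat tori of high dimension \cite{VdK}, and the Poisson
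law for random non-smooth curves \cite{SM}. For two-dimensional flat tori the
triple correlation was found by Aistleitner, Blomer and Radziwi\l\l\ after
averaging over the torus \cite{ABR}. For a general smooth curve, Cheng, Lebowitz
and Major \cite{CLM} found the variance after averaging over shifts of the
lattice. The recent survey \cite{Schlie} lists the higher moments in that
problem as open.

The purpose of this paper is to prove the saddle point picture beyond two
points and to find where it stops being valid. Let $L$ be the mean number of
levels in a window near the $E$-th level, with $1\le L\le C\sqrt E$.
Theorem~\ref{T1} evaluates the product of $k$ retarded sums and one advanced sum,
averaged over Bloch phases, for every $k\ge2$ and every smooth convex energy
curve. Theorem~\ref{T2} removes this average from the two- and three-point
functions, for almost every translate of the curve. The third cumulant of the
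smoothed number of levels of such an individual system is
\begin{equation}
\kappa_3\sim c_1L+c_2\,\frac{L^{5/2}}{\sqrt E}\,\log\frac{\sqrt E}{L},
\qquad 1\le L=o(\sqrt E),
\end{equation}
with explicit positive constants if the window function is non-negative. The
first term is the Poisson value. The second overtakes it at
$L\approx E^{1/3}(\log E)^{-2/3}$, long before the variance saturates at
$L\approx E^{1/2}$. We know of no earlier proof of Poisson triple correlation for
individual smooth systems with two degrees of freedom, and of no earlier
description of this crossover.

The paper is arranged as follows. Section 2 contains the trace formula.
Section 3 evaluates the sums over orbits, and Section 4 applies the result to
Green functions and to the third moment. Section 5 bounds the fourth and sixth
moments. These bounds are used in Section 6 to treat individual systems.
Classical actions are considered in Section 7.

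\section{Trace formula for convex systems}

Let the energy curve $\gamma$ in the plane of the action variables $I$ be an
\emph{oval}, that is, a closed $C^\infty$ curve of positive curvature around the
origin. Let $K$ be the region inside it, $A$ the area of $K$, and
\begin{equation}
\|I\|_K=\min\{t\ge0: I\in tK\},\qquad \sigma(n)=\max_{I\in K}\,n\cdot I .
\end{equation}
Let $\rho(n)$ be the radius of curvature of $\gamma$ at the point with outer
normal $\hat n=n/|n|$. The resonant torus with winding vector $n\in\Z^2$ has
action $2\pi\sigma(n)$. In integrals over an angle $\theta$, the functions
$\sigma$ and $\rho$ are evaluated at $(\cos\theta,\sin\theta)$.

As in Section 8 of \cite{Bog}, the spectral variable is $\tau=1/\hbar$. The torus
$I=\hbar(m+\alpha)$ lies on $\gamma$ when $\tau$ equals
\begin{equation}
\tau_m=\|m+\alpha\|_K,\qquad m\in\Z^2 .
\end{equation}
Here $\alpha\in\TT^2=\R^2/\Z^2$ contains the Maslov indices and the Bloch phases.
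The $\tau_m$ are also the exact eigenvalues of the Hamiltonian $\|I\|_K$
quantized on a torus. The unfolded levels $E_m=A\tau_m^2$ have unit density. For
a real $\phi\in C_c^\infty(\R)$ put
\begin{equation}\label{X}
X(\tau)=\sum_m\phi\Big(\frac{E_m-E}{L}\Big)-L\int\phi,\qquad E=A\tau^2 .
\end{equation}
We write $X_j$ when $\phi=\phi_j$. Fix $w\in C_c^\infty(0,\infty)$ with $w\ge0$ and
$\int w=1$, and define
\begin{equation}
\av F=\int F\,w(\tau/T)\frac{d\tau}{T},\qquad
\avv F=\int_{\TT^2}\av F\,d\alpha .
\end{equation}
Throughout, $T\to\infty$, $1\le L\le T$, and
\[
u=\tau/T,\qquad M=T/L,\qquad \Delta=L/(2A\tau)\asymp 1/M .
\]
The orbits that matter have $|n|\lesssim M$. We write $e(x)=e^{2\pi ix}$. The
notation $f\ll g$ means $|f|\le Cg$ with $C$ independent of $T$ and $L$, and
$f\asymp g$ means $f\ll g\ll f$. The exponents $\eps>0$ and $Q$ are arbitrarily
small and arbitrarily large, and may change from line to line.

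The \emph{retarded sum} with damping function $\chi$ is
\begin{equation}\label{d}
d[\chi]=\Delta\sqrt\tau\sum_{n\ne0}a(n)\,\chi(\Delta\sigma(n))\,
e\big(\tau\sigma(n)-n\cdot\alpha-\tfrac18\big),\qquad
a(n)=\frac{\sigma(n)\sqrt{\rho(n)}}{|n|^{3/2}} .
\end{equation}
Its complex conjugate is the \emph{advanced sum}. We assume that $\chi$ is smooth
on $[0,\infty)$ and rapidly decreasing with all its derivatives.

We shall need windows more general than (\ref{X}). Call $f(\tau,y)$ a
\emph{window} if
\[
f(\tau,y)=\Phi(u,z,s)\quad\text{for}\quad y=(\tau+s/M)z,\quad z\in\gamma,
\]
where $\Phi$ is real, smooth and supported in $|s|\le C$. For $u$ in compact
subsets of $(0,\infty)$, this constant and the bounds on all derivatives of
$\Phi$ must be independent of $T$ and $L$. Put
\begin{equation}\label{Y}
Y(\tau,x)=\sum_m f(\tau,m+x)-\int f(\tau,y)\,dy .
\end{equation}
Then $X(\tau)=Y(\tau,\alpha)$ for $\Phi=\phi(2Aus+As^2/MT)$.

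\begin{lemma}\label{L1}
For every window,
$Y=2\,{\rm Re}\sum_{n\ne0}c(u,n)\,e(\tau\sigma(n)-n\cdot x)$, where for real
$n$ with $|n|\ge\frac12$
\begin{equation}\label{c}
\partial_u^j\partial_n^\beta c(u,n)\ll
\frac{\sqrt T}{M}\,|n|^{-1/2-|\beta|}\,(1+|n|/M)^{-Q}.
\end{equation}
For $X$, the amplitude $c$ equals that of $d[\check\phi]$, where
$\check\phi(t)=\int\phi(s)e(ts)\,ds$, plus $T^{-1}$ times an amplitude obeying
{\rm(\ref{c})}.
\end{lemma}

\begin{proof}
By Poisson summation, the coefficient of $e(-n\cdot x)$ in $Y$ is
\[
\frac1M\int ds\;t\oint_\gamma\Phi\,e(t\,n\cdot z)\,(z\cdot\nu)\,|dz|,
\qquad t=\tau+s/M,
\]
where $\nu$ is the outer normal. The inner integral has two non-degenerate
stationary points, $\nu=\pm\hat n$. The first contributes
\[
(t|n|)^{-1/2}e(t\sigma(n))\,\big[\Phi\,\sigma(\hat n)\rho(n)^{1/2}e(-\tfrac18)+r\big],
\]
where $r$ is a symbol of order $-1$ in $t|n|$, smooth in the other variables
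\cite[Ch.~VIII]{Stein}. The second gives the conjugate of this expression for
$-n$. Since $\sigma(n)\asymp|n|$, integration by parts in $s$ against
$e(s\sigma(n)/M)$ gives (\ref{c}). For $X$, we drop $r$ and $As^2/MT$ and replace
$t^{1/2}$ by $\tau^{1/2}$. Each change is of relative order at most $1/T$, and the
remaining integral over $s$ gives (\ref{d}).
\end{proof}

One counting fact is used repeatedly. Let $g(n)$ be the greatest common divisor
of the components of $n\neq0$. The lattice lines parallel to $n$ are given by
$n\wedge n'\in g(n)\Z$, and the lattice points on each are $|n|/g(n)$ apart. So
among the vectors with $0<|n'|\le N$,
\begin{equation}\label{count}
\#\{n\wedge n'=0\}\ll \frac{Ng(n)}{|n|},\qquad
\#\{0<|n\wedge n'|\le B\}\ll B\Big(\frac1{g(n)}+\frac N{|n|}\Big).
\end{equation}

\section{Saddle points and repetitions}

Fix $k\ge2$ and consider
\begin{equation}
\mathcal M_k=\avv{\,d[\chi_1]\cdots d[\chi_k]\,\overline{d[\chi_0]}\,}.
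\end{equation}
The average over $\alpha$, a device going back to Kendall \cite{Kendall}, leaves
the tuples with $n_0=n_1+\dots+n_k$. This is exactly the saddle point constraint
of \cite{Bog}. Call a tuple a \emph{repetition} if all $n_i$ are positive
multiples of one primitive vector $p$, and let $\mathcal R_k$ be the contribution
of the repetitions. With $t_0=t_1+\dots+t_k$ and all $t_i>0$, define
\begin{align}
I_k&=\int\chi_1(t_1)\cdots\chi_k(t_k)\,\overline{\chi_0(t_0)}\,dt_1\cdots dt_k,\\
J_k&=\int\frac{\chi_1(t_1)\cdots\chi_k(t_k)\,\overline{\chi_0(t_0)}}
{\sqrt{t_0t_1\cdots t_k}}\,dt_1\cdots dt_k .
\end{align}
For $k\ge3$ put
\begin{equation}
Z_k=\sum_{p\ \rm primitive}\frac{a(p)^{k+1}}{\sigma(p)^{(k-1)/2}},\qquad
B_k=\frac{L^{(k+3)/2}}{T}.
\end{equation}
The summand is homogeneous of degree $-k$, so the series converges. For $k=2$ put
\begin{equation}
Z_2=\frac6{\pi^2}\log M\int_0^{2\pi}\sigma^{5/2}\rho^{3/2}d\theta,\qquad
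B_2=\frac{L^{5/2}}{T}\log 2M .
\end{equation}

\begin{theorem}\label{T1}
For every oval and every $k\ge2$, uniformly in $1\le L\le T$,
\begin{equation}\label{main1}
\mathcal M_k=I_kL+\mathcal R_k+o(L+B_k),\qquad \mathcal R_k\ll B_k .
\end{equation}
If moreover $L=o(T)$, then
\begin{equation}\label{rep}
\mathcal R_k=e^{-i\pi(k-1)/4}\,J_kZ_k\,\av{\tau^{-1}}
\Big(\frac L{2A}\Big)^{(k+3)/2}+o(B_k).
\end{equation}
\end{theorem}

The proof has four steps.

\medskip\noindent{\it Step 1. Only almost parallel orbits contribute.}
Let $G$ be the term of a tuple, after the average over $\tau$. Its phase is
$e(\tau\Psi)$ with $\Psi=\sum_{i\ge1}\sigma(n_i)-\sigma(n_0)$. Let $\theta_i$ be
the polar angle of $n_i$, chosen with $|\theta_i-\theta_0|\le\pi$. Let
$z_0\in\gamma$ be the point with normal $\hat n_0$. Since
$\sigma(n_0)=\sum_{i\ge1} n_i\cdot z_0$,
\begin{equation}\label{Psi}
\Psi=\sum_{i=1}^k|n_i|\int_{\theta_0}^{\theta_i}\rho(\theta)\sin(\theta_i-\theta)\,d\theta
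\ \asymp\ \sum_{i=1}^k|n_i|(\theta_i-\theta_0)^2 .
\end{equation}
Thus $\Psi$ is positive definite in the angles. This is why we take a single
advanced factor. Integration by parts in $u$ gives
\begin{equation}\label{G}
G\ll\Big(\frac{\sqrt T}{M}\Big)^{k+1}(1+T\Psi)^{-Q}
\prod_{i=0}^k|n_i|^{-1/2}(1+|n_i|/M)^{-Q}.
\end{equation}
This bound uses only (\ref{c}). Tuples with some $|\theta_i-\theta_0|\ge\pi/8$
have $\Psi\gg1$ and contribute $O(T^{-Q})$. We remove them by a smooth cutoff.

\medskip\noindent{\it Step 2. The repetitions.}
Write $n_i=r_ip$. Since $a(rp)=r^{-1/2}a(p)$,
\begin{equation}\label{Rexact}
\mathcal R_k=e^{-i\pi(k-1)/4}\Big(\frac L{2A}\Big)^{(k+3)/2}
\Big\langle\frac1\tau\sum_p\frac{a(p)^{k+1}}{\sigma(p)^{(k-1)/2}}\,
J_k(\Delta\sigma(p))\Big\rangle ,
\end{equation}
where $J_k(h)$ is the Riemann sum for $J_k$ over the points $t_i=hr_i$, $r_i\ge1$.
The integrand of $J_k$ has the decreasing integrable majorant
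$C\prod_{i\ge1} t_i^{-1/2-1/2k}(1+t_i)^{-Q}$. Hence $J_k(h)\to J_k$ as $h\to0$,
and $J_k(h)\ll(1+h)^{-Q}$. This proves $\mathcal R_k\ll B_k$, and by dominated
convergence it proves (\ref{rep}) for $k\ge3$. For $k=2$, recall that primitive
vectors have density $6/\pi^2$ in every sector. The vectors with $|p|\le\delta M$
then give $Z_2(J_2+o(1))$ as first $M\to\infty$ and then $\delta\to0$. The others
give $O(\log(1/\delta))$. This proves (\ref{rep}) for $k=2$.

\medskip\noindent{\it Step 3. The other tuples contribute $O(L)$ in absolute
value.} Order the vectors so that $|n_1|\le\dots\le|n_k|$. Then
$|n_k|\asymp|n_0|$. Group the tuples dyadically by $|n_0|\asymp N$,
$|n_i|\asymp N_i$ and $\Psi+1/T\asymp\eta$, and put $P=N\eta^{1/2}$. By (\ref{Psi}),
\[
|n_i\wedge n_0|\ll N_i^{1/2}P .
\]
If the tuple is not a repetition, one of these integers is a non-zero multiple
of $g(n_0)$, so that $g(n_0)\ll N^{1/2}P$. For a given $n_0$, (\ref{count}) now
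leaves $O(N_i^{1/2}P)$ choices for each $n_i$ with $1\le i<k$. These choices
determine $n_k$.

For $n_1$ we gain a further factor $(N_1/N)^{1/2}$ on average over $n_0$. Indeed,
the choices parallel to $n_0$ number $O(N_1P/N^{1/2})$. The non-parallel pairs
$(n_0,n_1)$, counted with $n_1$ fixed first, number
$O(N_1^2\cdot N_1^{1/2}P\cdot N/N_1)$. So the group contains
\[
\ll N^2(N_1/N)^{1/2}\prod_{1\le i<k}N_i^{1/2}P
\]
tuples. By (\ref{G}) it contributes
\begin{equation}
\ll L\,(N/M)^k(1+N/M)^{-Q}(N_1/N)^{1/2}(T\eta)^{-Q}.
\end{equation}
The sum over all groups is $O(L)$. The tuples with some $|n_i|$ outside
$[\delta M,M/\delta]$ contribute $O(\delta^{1/3}L)$.

\medskip\noindent{\it Step 4. Replacing the lattice sum by an integral.}
Put
\[
V=\sqrt L,\qquad D=M/V=(M^3/T)^{1/2}.
\]
It suffices to prove (\ref{main1}) along sequences on which $D$ is bounded or
tends to infinity. The ratio $B_k/L$ equals $V^{k-2}/D$ for $k\ge3$ and
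$D^{-1}\log2M$ for $k=2$. If $D$ is bounded, this ratio tends to infinity, and
Step 3 finishes the proof.

Let $D\to\infty$. We must show that the tuples other than repetitions give
$I_kL+o(L)$. By the last sentence of Step 3 we may assume
$\chi_i\in C_c^\infty(0,\infty)$, so that all $|n_i|\asymp M$. For fixed $n_0$ write
\[
n_i=M\xi_i\,\hat n_0+V^{-1}\zeta_i\,\hat n_0^\perp,\qquad 1\le i<k .
\]
The Jacobian for each vector is $D$. By (\ref{Psi}), $T\Psi\asymp|\zeta|^2$, and
the derivatives of $T\Psi$ in $\xi$ and $\zeta$ grow at most polynomially in
$\zeta$. Integration by parts in $u$ therefore shows that $D^{k+1}G$ lies in a
bounded set of Schwartz functions of $(\xi,\zeta)$.

Put $H=D^{1/4}$. Call $n_0$ \emph{bad} if some $v\in\Z^2\setminus\{0\}$ satisfies
$|v|\le HV$ and $|v\cdot n_0|\le H$. We may take $v$ primitive. By (\ref{count}),
the number of bad vectors is
\[
\ll\sum_{0<|v|\le HV}H(1+M/|v|)\ll M^2D^{-1/2}.
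\]
For each $n_0$, both the integral of $|G|$ over $n_1,\dots,n_{k-1}$ and, by
Step 3, the sum of $|G|$ over non-repetitions are $O(D^{-2})$. Since
$M^2D^{-2}=L$, the bad vectors are negligible.

Suppose $n_0$ is not bad. In the rescaled coordinates, the dual lattice consists
of the points $(Mv\cdot\hat n_0,\,V^{-1}v\cdot\hat n_0^\perp)$, and all its non-zero
points have length $\gg H$. Poisson summation gives
\[
\sum_{n_1,\dots,n_{k-1}}G=\int G\,dn_1\cdots dn_{k-1}+O(D^{-2}H^{-1}).
\]
Also, the primitive vector along $n_0$ is longer than $HV$. So this sum includes
only $O((D/H)^{k-1})$ repetitions, which contribute $o(D^{-2})$.

The integral is the one computed in \cite{Bog}. Let $x_i$ and $y_i$ be the
components of $n_i$ along and across $n_0$, so that $x_0=|n_0|=\sum_{i\ge1}x_i$ and
$\sum_{i\ge1}y_i=0$. For fixed $x$, the only stationary point is $y=0$. Near it
$\Psi\approx\frac\rho2\sum y_i^2/x_i$, and the large parameter is $TM$. Stationary
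phase yields the factor
\[
e\big(\tfrac{k-1}8\big)(\tau\rho)^{-(k-1)/2}(x_1\cdots x_k/x_0)^{1/2},
\]
where $\rho=\rho(n_0)$. With $\sigma=\sigma(\hat n_0)$, we obtain
\[
\int G=\Big\langle\frac{\Delta^{k+1}\tau\,\sigma^{k+1}\rho}{x_0}
\int\overline{\chi_0(\Delta\sigma x_0)}\prod_{i=1}^k\chi_i(\Delta\sigma x_i)\,
dx_1\cdots dx_{k-1}\Big\rangle+o(D^{-2}).
\]
As $M\to\infty$, the sum over $n_0$ is a Riemann sum for
$\int x_0\,dx_0\,d\theta$. It equals
$I_k\av{\Delta\tau}\int\sigma\rho\,d\theta+o(L)$. Finally
$\int\sigma\rho\,d\theta=2A$ and $2A\Delta\tau=L$. This proves
Theorem~\ref{T1}.\qed

\section{Green function products and the third moment}

The choice $\chi(t)=e^{-2\pi t}$ corresponds to giving the unfolded energy an
imaginary part $L$. Then $d_+=L^{-1}d[\chi]$ and $d_-=\overline{d_+}$ are the
periodic orbit sums for the retarded and advanced parts of the level density, as
in \cite{Bog}. In this case
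\[
I_k=(4\pi)^{-k},\qquad
J_k=\frac{\pi^{k/2}\,\Gamma(\frac{k-1}2)}{(4\pi)^{(k-1)/2}\,\Gamma(\frac k2)}\ne0 .
\]
Since $T\asymp\sqrt E$, Theorem~\ref{T1} shows that for $k\ge3$ and $L=o(T)$
\begin{equation}
\avv{d_+^kd_-}\sim(4\pi L)^{-k}\quad\text{if and only if}\quad
L=o(E^{1/(k+1)}).
\end{equation}
For $k=2$ the condition is $L=o(E^{1/3}(\log E)^{-2/3})$. The value $(4\pi L)^{-k}$
is the one obtained in Section 5 of \cite{Bog}. So that formula is correct, and
its range of validity shrinks as the order grows.

The reason can be seen on the lattice of quantum numbers. With probability of
order $L/T$, a given family of lattice lines has a member tangent to the energy
shell. That line adds about $\sqrt L$ levels at once. Its contribution to a
cumulant of order $k+1$ is $L^{(k+1)/2}\cdot L/T$, which is the size of
$\mathcal R_k$.

We now pass to the exact spectrum. Define
\begin{equation}\label{Dg}
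\mathcal D=2\,{\rm Re}\,\Big\langle\Delta^2\tau\sum_{n\ne0}a(n)^2\,
\check\phi_1(\Delta\sigma(n))\,\overline{\check\phi_2(\Delta\sigma(n))}\Big\rangle .
\end{equation}
Let $\mathcal R$ be twice the real part of the sum of three copies of
(\ref{Rexact}) with $k=2$. In each copy the $\chi$'s are
$\check\phi_1,\check\phi_2,\check\phi_3$, and each of these serves once as $\chi_0$.

\begin{corollary}\label{C1}
For every oval, uniformly in $1\le L\le T$,
\begin{align}
\avv{X_1X_2}&=\mathcal D+O(L/T),\label{two}\\
\avv{X_1X_2X_3}&=L\int\phi_1\phi_2\phi_3+\mathcal R+o(L+B_2).\label{three}
\end{align}
If $L=o(T)$, then $\mathcal D=L\int\phi_1\phi_2+o(L)$ and
\begin{equation}\label{Rfin}
\mathcal R=Z_2\,\av{\tau^{-1}}\Big(\frac L{2A}\Big)^{5/2}
\int\tilde\phi_1\tilde\phi_2\tilde\phi_3\,ds+o(B_2),\qquad
\tilde\phi(s)=\int\phi(s+y^2/2)\,dy .
\end{equation}
\end{corollary}

\begin{proof}
Insert Lemma~\ref{L1}. Products of retarded factors alone, or of advanced factors
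alone, have no stationary phase in $\tau$ and are $O(T^{-Q})$. This gives
(\ref{two}), and for $M\to\infty$ the sum $\mathcal D$ is a Riemann sum.

In the third moment six products remain. By Steps 2 and 3, which used only the
size of the amplitudes for the upper bounds, the corrections in Lemma~\ref{L1}
contribute $O((L+B_2)/T)$. So Theorem~\ref{T1} applies to each product. The six
products correspond to the six sign patterns in the plane $t_1+t_2+t_3=0$. The
integrals $I_2$ add up to the integral of $\prod\check\phi_j(t_j)$ over this
plane, which is $\int\phi_1\phi_2\phi_3$. The integrals $J_2$, with their phases,
add up to the integral of
$\prod\check\phi_j(t_j)|t_j|^{-1/2}e(-\frac18{\rm sgn}\,t_j)$. By Fresnel's
formula each factor is the Fourier transform of $\tilde\phi_j$, which gives
(\ref{Rfin}).
\end{proof}

For bounded $L$ this extends the theorem of \cite{CLM} from the second moment to
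the third, at the price of an average over the radius.

\section{Fourth and sixth moments}

To remove the average over $\alpha$ we must control the large values of $Y$. From
now on $\|\cdot\|_q$ is the $L^q$ norm for the measure $dx\,d\tau/T$, where
$x\in\TT^2$ and $\tau/T$ lies in a fixed compact subinterval of $(0,\infty)$.

\begin{lemma}\label{L2}
For every window,
\begin{equation}
\|Y\|_4\ll T^\eps L^{1/2},\qquad
\|Y\|_6^3\ll T^\eps\big(L^{3/2}+L^{1/2}T^{2/3}\big).
\end{equation}
\end{lemma}

We use two theorems of Fourier analysis. Consider the cone
$\{(\xi,\sigma(\xi)):\frac12\le|\xi|\le2\}$. Cover the $\xi$-plane by boundedly
overlapping sectors $\theta$ of aperture $\asymp R^{-1/2}$. Let $F=\sum F_\theta$,
where $\widehat{F_\theta}$ is supported within $O(1/R)$ of the part of the cone over
$\theta$. Then, on $\R^3$,
\begin{align}
\|F\|_{L^4}&\ll R^\eps\Big\|\Big(\sum|F_\theta|^2\Big)^{1/2}\Big\|_{L^4},\label{GWZ}\\
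\|F\|_{L^6}&\ll R^\eps\Big(\sum\|F_\theta\|_{L^6}^2\Big)^{1/2}.\label{BD}
\end{align}
For the circular cone, (\ref{GWZ}) is due to Guth, Wang and Zhang \cite{GWZ}, and
(\ref{BD}) to Bourgain and Demeter \cite{BD}. For our cone, which has one
non-vanishing principal curvature, see \cite[Section 1.3 and Appendix]{GLMX} and
\cite[Theorem 1.1]{GO}, respectively. Estimate (\ref{GWZ}) was applied earlier in
\cite{DGW} to a problem arising from the circle problem.

\begin{proof}[Proof of Lemma~\ref{L2}]
Split the sum in Lemma~\ref{L1} smoothly into dyadic ranges $|n|\asymp N$.
Multiply by a cutoff in $u$ and expand the amplitude in a Fourier series in $u$.
By (\ref{c}), each range becomes an absolutely convergent combination, of total
weight $\ll\sqrt T\,M^{-1}N^{-1/2}(1+N/M)^{-Q}$, of sums
\[
U=\sum_n\beta(n/N)\,e(\tau\sigma(n)-n\cdot x)
\]
times unimodular functions of $u$. Here $\beta$ lies in a bounded set of smooth
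functions supported in $\frac12\le|\xi|\le2$. The ranges $N>T^{1+\eps}$ are
negligible. The lemma follows by summation over $N$ once we show that
\begin{equation}\label{U}
\|U\|_4^4\ll T^\eps N^4,\qquad \|U\|_6^6\ll T^\eps\big(N^6+N^8T^{-2/3}\big).
\end{equation}

Let $\psi$ be a Schwartz function with $|\psi|\ge1$ on $[-1,1]$ and with compactly
supported Fourier transform. For $\ell\ge1$, multiply $U$ by
$\psi((\tau-\tau_0)/\ell)\,\psi(x_1/\ell)\,\psi(x_2/\ell)$. After rescaling,
(\ref{GWZ}) and (\ref{BD}) apply with $R=\ell N$. By periodicity, the integrals
over $x$ reduce to integrals over $\TT^2$. Write $U=\sum U_\theta$, using a smooth
partition of unity into sectors of aperture $\omega=(TN)^{-1/2}$.

\smallskip\noindent{\it The fourth moment.} Take $\ell=T$. For every $\tau$,
\[
\int_{\TT^2}\Big(\sum|U_\theta|^2\Big)^2dx\ll\sum_{|v|\ll N}r(v)^2,
\]
where $r(v)$ counts the pairs $n,n'$ in a common sector with $n-n'=v$. We have
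$r(0)\ll N^2$. For $v\ne0$, the condition $|n\wedge v|\ll N^2\omega$ and
(\ref{count}) give $r(v)\ll(Ng(v)+N^3\omega)/|v|$. Since
$\sum_{|v|\ll N} g(v)^2|v|^{-2}\ll N$, we get
$\sum r(v)^2\ll N^4+N^5T^{-1}\log2N$. The first bound in (\ref{U}) follows from
(\ref{GWZ}).

\smallskip\noindent{\it The sixth moment for $N\le T^{1/3}$.} Take $\ell=T$ again,
and bound $U_\theta$ by its number of terms. As $N^2\omega\le1$, (\ref{count}) gives
\[
\sum_\theta\sup|U_\theta|^2\ll\sum_{0<|n|\ll N}g(n)\ll N^2\log2N .
\]
So (\ref{BD}) yields $\|U\|_6\ll T^\eps N$.

\smallskip\noindent{\it The sixth moment for $N>T^{1/3}$.} Fix a small $\delta>0$.
Merge consecutive sectors into sectors $\Theta$ of aperture
$\Omega=T^{-2/3+\delta}\ge\omega$. Take $\ell=1/(N\Omega^2)$, so that
$1\le\ell\le T^{1-2\delta}$. For $\tau_0\asymp T$, the tails of $\psi$ outside the
range $\tau\asymp T$ are then negligible. We have
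$\sum_\Theta\int|U_\Theta|^2dx\ll N^2$ for every $\tau$. Combining (\ref{BD}), the
bound $\int|U_\Theta|^6\le\sup|U_\Theta|^4\int|U_\Theta|^2$ and H\"older's
inequality, we find
\begin{equation}\label{hol}
\|U\|_6^6\ll T^\eps N^2\Big(\sum_\Theta\sup_{\tau\asymp T,\,x}|U_\Theta|^2\Big)^2+T^{-Q}.
\end{equation}

To bound the suprema we return to the lattice of quantum numbers, by the standard
wave packet estimate \cite[Ch.~IX]{Stein}. Let $z_\theta\in\gamma$ be the point
whose normal is the axis of $\theta$. In this sector, the function
$\tau(\sigma(\xi)-\xi\cdot z_\theta)$ has bounded derivatives on the scales $N$
(radial) and $N\omega$ (transverse). Poisson summation and integration by parts
give $U_\theta=\sum_m\kappa_\theta(m+x-\tau z_\theta)$, with
\[
\kappa_\theta(y)\ll N^{3/2}T^{-1/2}
\Big(1+\frac{|y_{\rm tan}|}{T\omega}+\frac{|y_{\rm nor}|}{T\omega^2}\Big)^{-Q}.
\]
The components of $y$ are taken along the tangent and the normal to $\gamma$ at
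$z_\theta$.

The points $\tau z_\theta$ are $\gg T\omega$ apart along the curve. So the sum of
the shifted kernels over $\theta\subset\Theta$ obeys the same bound, with $\Omega$ in
place of $\omega$ and centred at $\tau z_\Theta$. Let $\mathcal B_\Theta$ be the
corresponding box, of size $T\Omega\times T\Omega^2$, moved to the origin. Let
$h_\Theta=\#(\Z^2\cap\mathcal B_\Theta)$. A translate of $\frac12\mathcal B_\Theta$
contains at most $h_\Theta$ lattice points, so
\[
\sup|U_\Theta|\ll N^{3/2}T^{-1/2}h_\Theta .
\]
A vector $v\ne0$ lies in $O(T\Omega/|v|)$ of the boxes. If $v'$ lies in the same
box and $|v'|\le|v|$, then $|v\wedge v'|\ll T^2\Omega^3=T^{3\delta}$. By
(\ref{count}) there are $O(g(v)+T^{3\delta})$ such $v'$. Therefore
\[
\sum_\Theta h_\Theta^2\ll\frac1\Omega+
\sum_{0<|v|\ll T\Omega}\frac{T\Omega}{|v|}\big(g(v)+T^{3\delta}\big)
\ll T^{2/3+6\delta}.
\]
Inserted in (\ref{hol}), this gives $\|U\|_6^6\ll T^{\eps+12\delta}N^8T^{-2/3}$.
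As $\delta$ is arbitrary, (\ref{U}) is proved.
\end{proof}

\section{Correlation functions of individual systems}

A constant vector potential $b$, independent of $\hbar$, replaces the Hamiltonian
$H(I)$ by $H(I-b)$ and the region $K$ by $K+b$. We assume that $-b$ is interior to
$K$. The area and the curvature are unchanged, and $\sigma(n)$ becomes
$\sigma(n)+b\cdot n$.

\begin{theorem}\label{T2}
Fix any oval, any $\alpha$, and the functions $w,\phi_1,\phi_2,\phi_3$. For almost
every $b$, the system $K+b$ satisfies, uniformly in $1\le L\le T$,
\begin{align*}
\av{X_1}&=O(L^{1/2}T^{-1/3}),\\
\av{X_1X_2}&=\avv{X_1X_2}+O(LT^{-1/3}),\\
\av{X_1X_2X_3}&=\avv{X_1X_2X_3}+O\big((L+L^{5/2}/T)\,T^{-1/25}\big).
\end{align*}
Hence {\rm(\ref{two})}, with error $O(LT^{-1/3})$, and {\rm(\ref{three})} hold for
this system without any average over $\alpha$.
\end{theorem}

The idea is that, as $\tau$ varies, the flux moves the effective Bloch phase along
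the line $\alpha-\tau b$, which equidistributes in $\TT^2$. We need a rate in this
ergodic theorem that requires no smoothness of the observable. For a function
$F(\tau,x)$ supported in $\tau\asymp T$, put
\[
\mathcal EF(b)=\frac1T\int\Big[F(\tau,\alpha-\tau b)-\int_{\TT^2}F(\tau,x)\,dx\Big]d\tau .
\]

\begin{lemma}\label{L3}
For every disc $\mathcal C$,
\[
\|\mathcal EF\|_{L^2(\mathcal C)}\ll T^{-1/2}\|F\|_2,\qquad
\|\mathcal EF\|_{L^{4/3}(\mathcal C)}\ll T^{-1/4}\|F\|_{4/3}.
\]
\end{lemma}

\begin{proof}
Write $F=\sum_vF_v(\tau)e(v\cdot x)$. Majorize the indicator of $\mathcal C$ by a
non-negative function whose Fourier transform is supported in the unit disc. Then
\[
\int_{\mathcal C}|\mathcal EF|^2db\ll T^{-2}\sum_{v,v'\ne0}\ 
\iint_{|\tau v-\tau'v'|\le1}|F_v(\tau)|\,|F_{v'}(\tau')|\,d\tau\,d\tau'.
\]
Fix $(\tau,v)$. The constraint forces $|v'|\asymp|v|$ and $|v\wedge v'|\ll|v|/T$.
By (\ref{count}) there are $O(g(v)+|v|/T)$ such $v'$. For each of them, $\tau'$
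lies in an interval of length $O(1/|v|)$. So the admissible pairs $(\tau',v')$ have
total measure $O(1)$. The inequality
$2|F_vF_{v'}|\le|F_v|^2+|F_{v'}|^2$ and symmetry now give the first bound.

The set $\tau\mathcal C$ covers the torus $O(T^2)$ times, so
$\|\mathcal EF\|_{L^1(\mathcal C)}\ll\|F\|_1$. The second bound follows by
Riesz--Thorin interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $b$ range over a closed disc $\mathcal C$ inside the allowed region. Let
$L_0\le T_0$ be powers of two, and put $M_0=T_0/L_0$. Let $T\in[T_0,2T_0]$ and
$L\in[L_0,2L_0]$. For $z\in\gamma$ and $y=(\tau+s/M_0)z$,
\[
\|y+\tau b\|_{K+b}=\tau+sh/M_0,
\]
where $h$ is a smooth positive function of $z$, $b$ and $s/(\tau M_0)$. Hence
\[
f_j(\tau,y)=\phi_j\big(A(\|y+\tau b\|_{K+b}^2-\tau^2)/L\big)
\]
is a window for the fixed oval $\gamma$, with parameters $T_0,L_0$. So are all its
derivatives with respect to $b$ and $L/L_0$. If $Y_j$ is the corresponding sum
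(\ref{Y}), then for the system $K+b$
\[
X_j(\tau)=Y_j(\tau,\alpha-\tau b).
\]
Thus $\av{X_1X_2X_3}-\avv{X_1X_2X_3}=\mathcal EF_\lambda(b)$, where $\mathcal E$ is
defined with $T_0$, and
\[
F_\lambda=\frac{T_0}T\,w(\tau/T)\,Y_1Y_2Y_3,\qquad
\lambda=(b,\,L/L_0,\,T/T_0)\in\R^4 .
\]

Treat $\lambda$ as an independent parameter. Multiply by a smooth cutoff in
$\lambda$ and expand in a Fourier series in $\lambda$, with coefficients $F^{(j)}$,
$j\in\Z^4$. Then
\[
\sup_\lambda|\mathcal EF_\lambda(b)|\le\sum_j|\mathcal EF^{(j)}(b)| .
\]
Every $\lambda$-derivative of $F_\lambda$ is a finite sum of products of three sums
(\ref{Y}), with bounded coefficients. By Lemma~\ref{L2} and H\"older's inequality,
\[
\|F^{(j)}\|_{4/3}\ll\frac{T^\eps L^{3/2}}{(1+|j|)^{5}},\qquad
\|F^{(j)}\|_2\ll\frac{T^\eps(L^{3/2}+L^{1/2}T^{2/3})}{(1+|j|)^{5}} .
\]
Lemma~\ref{L3} now gives
\[
\int_{\mathcal C}\sup_\lambda|\mathcal EF_\lambda(b)|\,db\ll
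T^\eps\min\big(T^{-1/4}L^{3/2},\ T^{-1/2}L^{3/2}+T^{1/6}L^{1/2}\big).
\]
Use the first entry for $L\le T^{5/12}$ and the second otherwise. Since
$L^{3/2}T^{-1/3}\le L+L^{5/2}/T$, the right side is
\[
\ll T^{-1/24+\eps}\,(L+L^{5/2}/T).
\]
By Markov's inequality, the asserted bound fails for the given pair $(T_0,L_0)$ on
a set of $b$ of measure $O(T_0^{-1/600+\eps})$. These measures are summable over
all pairs, and the Borel--Cantelli lemma applies.

For products of one or two factors the argument is the same. There the $L^2$ bound
of Lemma~\ref{L3} suffices, together with $\|Y\|_2\le C\|Y\|_4\ll T^\eps L^{1/2}$.
Countably many discs exhaust the allowed region.
\end{proof}

\begin{corollary}\label{C2}
For every oval, every $\alpha$ and almost every $b$, the levels of $K+b$ have
Poisson pair and triple correlations. In particular, for all bounded intervals
$J,J'$, as $E\to\infty$,
\[
\frac1E\,\#\big\{m_1,m_2,m_3\ {\rm distinct}:\ E_{m_1}\le E,\ 
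E_{m_2}-E_{m_1}\in J,\ E_{m_3}-E_{m_1}\in J'\big\}\to|J|\,|J'| .
\]
\end{corollary}

\begin{proof}
Take $L=1$. Apply Theorem~\ref{T2} to a countable dense set of weights $w$ and a
countable dense algebra of functions $\phi$. By Corollary~\ref{C1}, the joint
moments of order at most three of the sums $\sum_m\phi_j(E_m-E)$ tend to those of a
Poisson process of unit density. Removing the terms with coinciding indices gives
\[
\Big\langle\sum_{m_1,m_2,m_3\ \rm distinct}\ \prod_{j=1}^3\phi_j(E_{m_j}-E)\Big\rangle
\to\prod_{j=1}^3\int\phi_j .
\]
The left side defines positive measures on $\R^3$, which therefore converge vaguely
to Lebesgue measure. Evaluate them on the set
$\{0\le s_1\le1,\ s_2-s_1\in J,\ s_3-s_1\in J'\}$. This gives the assertion with a
smooth weight in $E_{m_1}$. To conclude, approximate the indicator of a dyadic
energy range from above and below, and sum over these ranges. Pairs are treated in
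the same way.
\end{proof}

\section{Correlation functions of classical actions}

The polar region $K^\circ=\{n:\sigma(n)\le1\}$ is again bounded by an oval, and
passing to it exchanges $\sigma$ and $\|\cdot\|_K$. Take $\alpha=0$ and consider
the Hamiltonians with a drift,
\begin{equation}
H_b(I)=\|I\|_K+b\cdot I,\qquad -b\ \text{interior to}\ K^\circ .
\end{equation}
The function $H_b$ is the support function of $K^\circ+b$. Hence the quantum levels
and the actions of the resonant tori on the curve $H_b=1$ are
\begin{equation}
\tau_m=H_b(m),\qquad S_n=2\pi\|n\|_{K^\circ+b}.
\end{equation}
So the numbers $S_n/2\pi$ are the ``levels'' of the oval $K^\circ+b$, and its ``orbit
actions'' $\sigma(m)$ are the quantum levels $\tau_m$.

Define $X_j$ by (\ref{X}) with the actions in place of the levels. The average is
now over actions of size $T$, and $L$ is the mean number of actions in a window.
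Let $a^\circ$ and $\Delta$ refer to $K^\circ+b$. Theorem~\ref{T2} and
Corollary~\ref{C2}, applied to $K^\circ$, give the following.

\begin{corollary}\label{C3}
For every oval and almost every $b$, uniformly in $1\le L\le T$,
\begin{equation}\label{act}
\av{X_1X_2}=2\,{\rm Re}\,\Big\langle\Delta^2\tau\sum_{m\ne0}a^\circ(m)^2\,
\check\phi_1(\Delta\tau_m)\,\overline{\check\phi_2(\Delta\tau_m)}\Big\rangle
+O(LT^{-1/3}).
\end{equation}
The three-point function $\av{X_1X_2X_3}$ of the actions is given by
{\rm(\ref{three})} and, for $L=o(T)$, by {\rm(\ref{Rfin})}. Here $\mathcal R$ is the
sum over the triples of quantum states $r_1p$, $r_2p$, $(r_1+r_2)p$. The unfolded
actions have Poisson pair and triple correlations.
\end{corollary}

Formula (\ref{act}) says that the two-point form factor of the actions is
$\sum_m a^\circ(m)^2\delta(t-\tau_m)$, with peaks at the quantum levels. This is the
relation found in \cite{Bog}. The smooth weight $a^\circ(m)^2$ appears because we
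count each torus with unit weight. For $L\asymp T$, relations of this type follow
from almost periodicity \cite{Bleher}. Here the relation holds with a power saving
all the way down to the mean spacing between actions, and it is extended to three
points.

\section{Conclusion}

For every smooth convex energy curve, and after averaging over Bloch phases, the
almost parallel orbits of \cite{Bog} are the only ones that contribute to a product
with one advanced factor. The integral over them gives the Poisson value, but it
misses the repetitions of a single orbit. In a product of $k+1$ factors these
dominate beyond $E^{1/(k+1)}$ mean spacings, up to a logarithm when $k=2$. For
almost every flux the two- and three-level functions of an individual system obey
the same formulas at all scales. For almost every drift so do the two- and
three-point functions of the actions.

Two limitations remain. With at least two retarded and two advanced factors the
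phase $\Psi$ is indefinite, and Step 1 fails. For the fourth moment we therefore
have only the bound of Lemma~\ref{L2}, and we do not obtain the spacing
distribution. Also, Theorem~\ref{T2} does not single out any particular value of
$b$. It says nothing, for example, about the rectangular billiard without flux.

\end{document}
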